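\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{problem}[subsection]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\Gamma}
\newcommand{\hg}{\widehat{\Gamma}}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

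\begin{document}

\title[Graphic arrangement groups]{Clique embeddings and finiteness type of graphic arrangement groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graphic arrangement group $P_\g$ of a finite simple graph $\g$ is the group of pure braids in which strands indexed by non-adjacent vertices may pass through one another. We prove that, for every $\g$, it is the limit of the pure braid groups of the cliques of $\g$. In particular it embeds in a product of pure braid groups, which solves a problem of Cohen and Falk. Thus $P_\g$ is always linear, residually torsion-free nilpotent, and of finite cohomological dimension. We then show that $P_\g$ is always of type $F_3$, and that it is of type $FP_\infty$ if and only if a graph obtained by splitting vertices of $\g$ is chordal. We bound the finiteness length of $P_\g$ above and below for all graphs. We compute it for cones, and for graphs whose maximal cliques pairwise share at most an edge.
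\end{abstract}

\keywords{pure braid group, graphic arrangement, Brunnian braid, homological finiteness type, chordal graph}
\subjclass[2020]{20F36, 20J05, 32S22, 52C35}

\maketitle

\section{Introduction}\label{intro}

Let $\g$ be a simple graph on $V=\{1,\dots,n\}$, with edge set $E_\g$. The hyperplanes $x_i=x_j$, for $\{i,j\}\in E_\g$, form the graphic arrangement of $\g$. We write $U_\g\subseteq\C^n$ for its complement and $P_\g=\pi_1(U_\g)$ for the \emph{graphic arrangement group}. The complete graph $K_n$ gives the pure braid group $P_n$, and every $P_\g$ is a quotient of $P_n$.

A \emph{clique} is a set $X$ of pairwise adjacent vertices. Forgetting the coordinates outside $X$ maps $P_\g$ onto the pure braid group $P_X$ with strands indexed by $X$. Letting $X$ range over the set $\X(\g)$ of maximal cliques, one obtains
\[
\rho\colon P_\g\longrightarrow\prod_{X\in\X(\g)}P_X .
\]
For chordal graphs, Chapoton and Polo \cite{CP} showed that $\rho$ identifies $P_\g$ with the limit of the groups $P_X$. Lima-Filho and Schenck \cite{LS} studied the corresponding question for holonomy Lie algebras. The main theorem of Cohen and Falk \cite[Thms.~5.5, 5.9]{CF} says that $\rho$ is injective if $\g$ is $K_4$-free or, more generally, if no two 4-cliques meet in a 3-clique. They also treat graphs with at most six vertices. A limit description of $P_\g$ is mentioned without proof in \cite[Rem.~4.11]{CF}. On the other hand, \cite[Problem~5.13]{CF} asks for which graphs $\rho$ is injective, and for which graphs $P_\g$ embeds in some product of pure braid groups.

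The answer to both questions is: for all graphs. We prove in Theorem~\ref{limit} that $\rho$ is always injective, and that its image consists of all tuples of braids that agree on intersections of cliques. Hence every $P_\g$ is linear and residually torsion-free nilpotent. It also has finite cohomological dimension, a point left open in \cite[Section~7]{CF}. The proof is short. Like \cite{CFR}, on which \cite{CF} relies, it draws on Stanford's analysis of Brunnian braids \cite{Stan}.

Most of the paper applies this theorem to finiteness properties. Recall that a group has type $F_m$ if it has a classifying space with finite $m$-skeleton. For finitely presented groups this is equivalent to the homological condition $FP_m$ \cite{Bro}. The \emph{finiteness length} $\fl(G)$ is the supremum of the $m$ for which $G$ has type $F_m$. Artal Bartolo, Cogolludo-Agust\'in and Matei \cite{ACM} showed that the group of the wheel with $k\ge4$ spokes is not of type $F_k$. The finiteness results of \cite{CF} concern $K_4$-free graphs only.

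A \emph{hole} is an induced cycle of length at least four. Let $h(\g)$ be the least length of a hole, so that $h(\g)=\infty$ exactly when $\g$ is chordal. Let $\hg$ be the graph obtained by splitting each vertex into one vertex for each component of its link. Let $\gamma(\g)$ be the least length of an essential closed gallery of triangles in an induced subgraph of $\g$; see Definition~\ref{gallery}. We prove, for every graph, that
\begin{equation}\label{bounds}
3\ \le\ h(\hg)-1\ \le\ \fl(P_\g)\ \le\ \gamma(\g)-1 .
\end{equation}
The numbers $h(\hg)$ and $\gamma(\g)$ are finite or infinite together. So either $\hg$ is chordal and $P_\g$ has a finite classifying space, or $P_\g$ is not of type $FP_\infty$ (Theorem~\ref{dichotomy}).

The upper bound in \eqref{bounds} is attained if $\g$ is a cone. It is also attained if distinct maximal cliques share at most two vertices, a class that contains all graphs covered by the main theorem of \cite{CF} and allows cliques of any size. For $K_4$-free graphs our value corrects the one stated in \cite[Cor.~6.5]{CF}; see Example~\ref{octa}. We have not been able to decide whether the upper bound is always attained.

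Section~\ref{braids} contains two lemmas on pure braid groups, and Section~\ref{retractions} a normal form for groups with commuting retractions. The limit theorem is proved in Section~\ref{graphic}. In Section~\ref{galleries} we introduce galleries and prove the upper bound. Section~\ref{finiteness} contains the lower bounds and the exact computations. In Section~\ref{full} we pass to graphic braid groups. Numbered references to \cite{CF} are to its arXiv version.

\section{Pure braids}\label{braids}

We use \cite{Bir} for standard facts about braids. The group $P_n$ is generated by the braids $a_{ij}=a_{ji}$, in which strands $i$ and $j$ wind once around each other behind the remaining strands. For $W\subseteq V$, let $P_W$ be the subgroup generated by the $a_{ij}$ with $i,j\in W$. Delete the strands outside $W$, and put them back as straight strands in front of the others. This defines an endomorphism $\phi_W$ of $P_n$, with
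\begin{equation}\label{phi}
\phi_W(a_{ij})=\begin{cases}a_{ij}&\text{if } i,j\in W,\\ 1&\text{otherwise,}\end{cases}
\end{equation}
and identifies $P_W$ with the pure braid group on $|W|$ strands; compare \cite[Prop.~4.7]{CF}. Clearly $\phi_W\phi_{W'}=\phi_{W\cap W'}$.

The first lemma is familiar from the study of Brunnian braids; see for instance \cite{BMVW}.

\begin{lemma}\label{two}
Let $u\ne v$. An element of $P_n$ killed by both $\phi_{V\setminus u}$ and $\phi_{V\setminus v}$ lies in the normal closure of $a_{uv}$.
\end{lemma}

\begin{proof}
The kernel of $\phi_{V\setminus u}$ is free on the $a_{uj}$, $j\ne u$. The map $\phi_{V\setminus v}$ kills the basis element $a_{uv}$ and fixes the others. Its kernel on this free group is therefore normally generated by $a_{uv}$.
\end{proof}

For a two-element set $e\subseteq V$, the linking number $\ell_e\colon P_n\to\Z$ sends $a_e$ to $1$ and the other generators to $0$. For $|W|\ge2$, the center of $P_W$ is generated by the full twist $z_W$, and $\ell_e(z_W)=1$ for all $e\subseteq W$. Modulo their centers, $P_3$ and $P_4$ become $\F_2$ and $\F_3\rtimes\F_2$, where $\F_r$ is free of rank $r$.

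Put $\K=\Q(t)$. Given $\chi\colon G\to\Z$, let $\K_\chi$ denote $\K$ with $g\in G$ acting by $t^{\chi(g)}$. The next lemma is needed in Section~\ref{galleries}.

\begin{lemma}\label{local}
Let $n\in\{3,4\}$, let $e,f$ be two-element sets with $e\cup f=V$, and let $\chi=\ell_e-\ell_f$. Then the map
\[
H_{n-2}([P_n,P_n];\K)\longrightarrow H_{n-2}(P_n;\K_\chi)
\]
induced by inclusion is nonzero.
\end{lemma}

\begin{proof}
Put $d=n-2$ and $G=P_n/\langle z_V\rangle$. Then $\chi$ factors through $G$, and $[P_n,P_n]$ maps isomorphically to $[G,G]$. So it suffices to prove the assertion for $G$.

We claim $H_i(G;\K_\chi)=0$ for $i<d$. For $i=0$ this holds because $\chi\neq0$. Let $n=4$. The space $H_1(G;\K_\chi)$ is a quotient of $H_1(P_4;\K_\chi)$, whose dual is $H^1(P_4;\K_{-\chi})$. By the symmetry between $e$ and $f$, it is enough to show $H^1(P_4;\K_\chi)=0$. Conjugating by a braid, we may assume $e=\{1,2\}$ and $f=\{3,4\}$.

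Let $c$ be a 1-cocycle. For commuting $x$ and $y$ we have
\[
(t^{\chi(x)}-1)c(y)=(t^{\chi(y)}-1)c(x).
\]
So if $c(x)=0$ and $\chi(x)\ne0$, then $c$ vanishes on the centralizer of $x$. Subtract a coboundary so that $c(a_{12})=0$. Then $c$ vanishes on $a_{34}$, $z_{123}$ and $z_{124}$. Since $\chi(z_{123})=\chi(z_{124})=1$, it also vanishes on $P_{123}$ and $P_{124}$. These subgroups and $a_{34}$ generate $P_4$, and the claim follows.

The group $G$ has a finite $d$-dimensional classifying complex of nonzero Euler characteristic. Hence $H_d(G;\K_\chi)\ne0$. Let $C$ be the rational chain complex of its maximal abelian cover, a finite free complex over $\Q[G/[G,G]]$. Let $\mathfrak p$ be the kernel of the map from this ring onto $\Q[t^{\pm1}]$ given by $\chi$; its residue field is $\K$. By the claim and Nakayama's lemma, $C_{\mathfrak p}$ is exact below degree $d$, and so it splits. Therefore $H_d(C)\otimes\K\to H_d(C\otimes\K)$ is onto. Since $H_d(C)=H_d([G,G];\Q)$, the lemma follows.
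\end{proof}

\section{Commuting retractions}\label{retractions}

In this section $G$ is any group with endomorphisms $\phi_W$, $W\subseteq V$, such that $\phi_V$ is the identity and $\phi_W\phi_{W'}=\phi_{W\cap W'}$. Put $G_W=\phi_W(G)$. The normal form below is a form of the usual decomposition into cross-effects. It takes the place of the commutator collection process of \cite{Stan} and \cite[Section~3]{CFR}.

\begin{dfn}
For $S\subseteq V$, the \emph{Brunnian subgroup} $\Br_S(G)$ consists of the $g\in G_S$ such that $\phi_W(g)=1$ whenever $S\not\subseteq W$.
\end{dfn}

On $\Br_S(G)$, the map $\phi_W$ is the identity if $S\subseteq W$ and is trivial otherwise. Fix a linear order on the subsets of $V$ that extends inclusion, and take all products indexed by subsets in increasing order.

Let $\Delta$ be a family of subsets of $V$ that is closed under taking subsets. We write $\lim_\Delta G_X$ for the group of tuples $(h_X)_{X\in\Delta}$ with $h_X\in G_X$ and $\phi_Y(h_X)=h_Y$ for $Y\subseteq X$.

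\begin{prop}\label{normalform}
For each $(h_X)\in\lim_\Delta G_X$ there are unique elements $g_S\in\Br_S(G)$, $S\in\Delta$, such that $h_X=\prod_{S\subseteq X}g_S$ for all $X\in\Delta$.
\end{prop}

\begin{proof}
The equations force the recursive definition
\[
g_X=\Big(\prod_{S\subsetneq X}g_S\Big)^{-1}h_X\in G_X .
\]
Assume $g_S\in\Br_S(G)$ for $S\subsetneq X$. If $X\not\subseteq W$, then $Y=X\cap W$ is a proper subset of $X$, and
\[
\phi_W(g_X)=\phi_Y(g_X)=\Big(\prod_{S\subseteq Y}g_S\Big)^{-1}h_Y=1 .
\]
Thus $g_X\in\Br_X(G)$.
\end{proof}

Take $\Delta=2^V$ and $h_X=\phi_X(g)$. We see that each $g\in G$ is uniquely a product $\prod_{S\subseteq V}g_S$ with $g_S\in\Br_S(G)$. We call the $g_S$ the \emph{components} of $g$.

\begin{cor}\label{criterion}
The homomorphism $G\to\lim_\Delta G_X$, $g\mapsto(\phi_X(g))$, is surjective. Its kernel consists of the $g$ with $g_S=1$ for all $S\in\Delta$.
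\end{cor}

\begin{proof}
In the notation of Proposition~\ref{normalform}, the tuple $(h_X)$ is the image of $\prod_{S\in\Delta}g_S$. The second assertion follows from uniqueness, since $\phi_X(g)=\prod_{S\subseteq X}g_S$.
\end{proof}

\section{Graphic pure braid groups as limits}\label{graphic}

As in \cite[Section~4]{CF}, we identify $P_\g$ with the quotient of $P_n$ by the normal closure of the $a_{ij}$ with $\{i,j\}\notin E_\g$. In particular $P_\g$ is finitely presented. By \eqref{phi}, each $\phi_W$ descends to $P_\g$.

Let $\g_W$ be the subgraph induced on $W$. The inclusion of $P_W$ in $P_n$ and the retraction onto it also descend, and they identify $\phi_W(P_\g)$ with $P_{\g_W}$. For a clique $X$ this group is $P_X$. We write $P_{\g,W}$ for the kernel of $\phi_W$ on $P_\g$, so that $P_\g=P_{\g,W}\rtimes P_{\g_W}$. Let $\Delta_\g$ be the simplicial complex of cliques of $\g$.

\begin{thm}\label{limit}
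For every finite simple graph $\g$, the maps $\phi_X$ induce an isomorphism $P_\g\cong\lim_{\Delta_\g}P_X$. Equivalently,
\[
\rho\colon P_\g\longrightarrow\prod_{X\in\X(\g)}P_X
\]
is injective, and its image consists of the tuples $(h_X)$ such that $\phi_{X\cap Y}(h_X)=\phi_{X\cap Y}(h_Y)$ for all $X,Y\in\X(\g)$.
\end{thm}

\begin{proof}
By Corollary~\ref{criterion}, it suffices to show that $g_S=1$ whenever $g\in P_\g$ and $S$ is not a clique. Lift $g$ to $\tilde g\in P_n$. The quotient map commutes with all $\phi_W$, so by uniqueness of components $g_S$ is the image of $\tilde g_S$. Choose distinct non-adjacent $u,v\in S$. Both $\phi_{V\setminus u}$ and $\phi_{V\setminus v}$ kill $\tilde g_S$. By Lemma~\ref{two}, $\tilde g_S$ lies in the normal closure of $a_{uv}$, and so $g_S=1$.
\end{proof}

\begin{cor}\label{props}
For every $\g$, the group $P_\g$ is linear, residually torsion-free nilpotent, torsion-free and residually finite. Its cohomological dimension is at most $\sum_{X\in\X(\g)}(|X|-1)$.
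\end{cor}

\begin{proof}
The group $P_X$ is linear \cite{Big,Kra}, is residually torsion-free nilpotent \cite{FR}, and has cohomological dimension $|X|-1$. The first two properties pass to subgroups of finite products, and for finitely generated groups they imply the next two. Cohomological dimension is subadditive on products and does not increase on passing to subgroups.
\end{proof}

The next statement is contained in \cite[Prop.~4.4]{CF} when $L$ is a clique. We will need it for arbitrary $L$.

\begin{cor}\label{pullback}
Suppose $V=A\cup B$ and no edge joins $A\setminus B$ to $B\setminus A$. Put $L=A\cap B$. Then $P_\g$ is the fiber product of $P_{\g_A}$ and $P_{\g_B}$ over $P_{\g_L}$. That is,
\[
P_\g\cong(P_{\g_A,L}\times P_{\g_B,L})\rtimes P_{\g_L}.
\]
\end{cor}

\begin{proof}
The complex $\Delta_\g$ is the union of $\Delta_{\g_A}$ and $\Delta_{\g_B}$, which meet in $\Delta_{\g_L}$. Apply Theorem~\ref{limit} to the four graphs.
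\end{proof}

The \emph{link} of a vertex is the subgraph induced on its neighbors.

\begin{dfn}
The graph $\hg$ has a vertex $(v,C)$ for each $v\in V$ and each component $C$ of the link of $v$. The vertices $(u,C)$ and $(v,D)$ are adjacent if $v\in C$ and $u\in D$.
\end{dfn}

A clique $X$ of $\g$ with $|X|\ge2$ lifts uniquely to a clique of $\hg$: pair each $v\in X$ with the component containing $X\setminus v$. So the projection $\hg\to\g$ gives an isomorphism between the posets of cliques with at least two elements. The link of $(v,C)$ is isomorphic to $C$, and in particular is connected.

\begin{cor}\label{split}
The groups $P_\g$ and $P_{\hg}$ are isomorphic.
\end{cor}

\begin{proof}
Order the vertices of $\hg$ so that the projection is weakly increasing. The two diagrams of groups $P_X$, $|X|\ge2$, are then isomorphic. Since $P_X$ is trivial for $|X|\le1$, the two limits in Theorem~\ref{limit} agree.
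\end{proof}

\section{Galleries}\label{galleries}

Let $\E_\g$ be the simplicial complex with vertex set $E_\g$ in which a set of edges spans a simplex if its union is a clique.

\begin{dfn}\label{gallery}
A \emph{gallery} of length $k$ is a sequence of edges $e_0,\dots,e_k$ such that each $T_i=e_{i-1}\cup e_i$ is a 3-clique. It is \emph{closed} if $e_k=e_0$. A closed gallery is \emph{essential in $\g$} if the loop it defines in $\E_\g$ is not null-homotopic. We let $\gamma(\g)$ be the least $k$ such that some induced subgraph $\g_W$ contains a closed gallery of length $k$ essential in $\g_W$. If there is none, $\gamma(\g)=\infty$.
\end{dfn}

Two edges $e,f$ of a clique are joined inside it by a gallery of length $|e\cup f|-2\le2$. A closed gallery of length at most three lies in a clique, so $\gamma(\g)\ge4$.

By a \emph{wheel} we mean the cone over a cycle of length $k\ge4$. Its complex $\E$ is a ring of $k$ triangles joined at vertices, and its spokes form an essential gallery. Hence $\gamma(\g)\le k$ if $\g$ contains an induced wheel with $k$ spokes.

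\begin{prop}\label{exists}
If $\hg$ is not chordal, then $\gamma(\g)<\infty$.
\end{prop}

\begin{proof}
We may assume that $\g$ has no induced wheel. Then all links in $\g$, and hence in $\hg$, are chordal. Let $v_1,\dots,v_k$ be a hole of $\hg$. Build $\Delta_{\hg}$ from this hole by adding one vertex at a time. Each step cones off the clique complex of an induced subgraph of a link. That complex has $H_1=0$, because every cycle in a chordal graph is a sum of triangles. By the Mayer--Vietoris sequence, the hole is nonzero in $H_1(\Delta_{\hg})$.

Since the link of $v_i$ is connected, $\{v_{i-1},v_i\}$ and $\{v_i,v_{i+1}\}$ are joined by a gallery of edges containing $v_i$. Concatenate these to form a closed gallery. Map $\E_{\hg}$ to $\Delta_{\hg}$ by sending each edge to its midpoint and extending linearly. The $i$-th piece of the gallery goes into the star of $v_i$, which is contractible. So the image loop is homotopic to the hole, and the gallery is essential in $\hg$. The projection identifies $\E_{\hg}$ with $\E_\g$ and preserves galleries, which gives an essential gallery in $\g$.
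\end{proof}

A shortest essential gallery has a rigid shape.

\begin{lemma}\label{beads}
Suppose $\g$ has an essential closed gallery, and let $k$ be the least length of one. Then there are edges $f_0,f_1,\dots,f_r=f_0$ such that
\begin{enumerate}
\item each $X_s=f_{s-1}\cup f_s$ is a clique with three or four elements;
\item $\sum_{s=1}^r(|X_s|-2)=k$;
\item for each clique $Y$, there is at most one $s$ with $|Y\cap X_s|\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any essential closed gallery $(e_i)$ of length $k$, with indices taken modulo $k$. Call two distinct indices $i,j$ \emph{paired} if $X=T_i\cup T_j$ is a clique.

Let $i,j$ be paired. Removing the $i$-th and $j$-th steps leaves galleries $e_i,\dots,e_{j-1}$ and $e_j,\dots,e_{i-1}$, of lengths $p$ and $q$ with $p+q=k-2$. Close each of them up by a shortest gallery inside $X$. The edges in $X$ span a simplex of $\E_\g$, so at least one of the two resulting loops is essential. Interchanging $i$ and $j$ if necessary, assume the second is. Then
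\[
k\le q+|e_{i-1}\cup e_j|-2\le q+2=k-p .
\]
Hence $j=i+1$ and $e_{i-1}\cap e_{i+1}=\emptyset$.

Next, no index belongs to two pairs. Otherwise, by the previous paragraph, four consecutive edges of the gallery have the form $ab,bc,cd,dx$, where $\{a,b,c,d\}$ and $\{b,c,d,x\}$ are cliques. The gallery $ab,bd,dx$ is shorter. It is homotopic to the given one across the simplices $\{ab,bc,bd\}$, $\{bc,cd,bd\}$ and $\{cd,dx,bd\}$, contrary to the choice of $k$.

Now fix one essential gallery of length $k$. Delete $e_i$ whenever $i$ and $i+1$ are paired, and call the remaining edges $f_s$. Properties (i) and (ii) follow from the above.

If (iii) fails, there are three-element sets $T\subseteq X_s$ and $T'\subseteq X_{s'}$, with $s\ne s'$, whose union is a clique. If $|X_s|=|X_{s'}|=3$, the corresponding indices would have been paired. So assume $|X_s|=4$, say $f_{s-1}=ab$ and $f_s=cd$. The deleted edge between them may be replaced by any of $ac,ad,bc,bd$ without changing the length or the homotopy class of the gallery. One of these choices makes $T$ a triangle of the gallery. Do the same for $T'$ if $|X_{s'}|=4$. In the new gallery, the index of $T$ is paired with that of $T'$, and also with that of the other triangle used in $X_s$. This is impossible.
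\end{proof}

The proof of the next theorem compares $P_\g$ with a kernel of the kind introduced by Stallings \cite{Stal} and Bieri \cite{Bie}.

\begin{thm}\label{upper}
If $k=\gamma(\g)$ is finite, then $H_k(P_\g;\Q)$ is infinite-dimensional. In particular $P_\g$ is not of type $FP_k$.
\end{thm}

\begin{proof}
Each $P_{\g_W}$ is a retract of $P_\g$, so we may assume that $\g$ itself has an essential closed gallery of length $k$. Take $f_s$ and $X_s$ as in Lemma~\ref{beads}, and put $D_s=[P_{X_s},P_{X_s}]\le P_\g$.

For a clique $Y$, the group $\phi_Y(D_s)$ lies in the commutator subgroup of $P_{Y\cap X_s}$. By Lemma~\ref{beads}(iii), it is nontrivial for at most one $s$. Theorem~\ref{limit} now shows that the $D_s$ commute with one another. We obtain homomorphisms
\[
D=\prod_s D_s\longrightarrow P_\g\xrightarrow{\ (\phi_{X_s})\ }\Pi=\prod_sP_{X_s}.
\]
Taking $Y=X_s$ above shows that the composite is the inclusion of $D=[\Pi,\Pi]$ in $\Pi$.

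Let $\chi_s=\ell_{f_s}-\ell_{f_{s-1}}$ on $P_{X_s}$, and let $\chi=\sum_s\chi_s\colon\Pi\to\Z$, a surjection. On the image of $P_\g$ the sum telescopes to zero. Hence the map
\[
H_k(D;\Q)\longrightarrow H_k(\ker\chi;\Q)=H_k(\Pi;\Q[t^{\pm1}])
\]
factors through $H_k(P_\g;\Q)$. Its image is a $\Q[t^{\pm1}]$-submodule, since $D$ is normal in $\Pi$. If the image were finite-dimensional, it would be a torsion module, and $H_k(D;\K)\to H_k(\Pi;\K_\chi)$ would vanish. But by the K\"unneth formula and Lemma~\ref{beads}(ii), this last map has as a direct summand the tensor product of the maps
\[
H_{|X_s|-2}(D_s;\K)\longrightarrow H_{|X_s|-2}(P_{X_s};\K_{\chi_s}).
\]
Each of these is nonzero by Lemma~\ref{local}.
\end{proof}

\section{Homological finiteness type}\label{finiteness}

We use the Bieri--Eckmann criterion \cite[Thm.~1.3]{Bie}, in the following form. Here $\prod$ denotes a direct product over an arbitrary index set. If $G$ is of type $FP_m$, then $H_i(G;-)$ commutes with direct products for $i<m$. In particular, $H_i(G;\prod F)=0$ for $0<i<m$ when $F$ is a free module. Conversely, a finitely generated group $G$ is of type $FP_m$ if $H_i(G;\prod\Z G)=0$ for $0<i<m$ and all index sets.

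Part (i) of the next proposition is a split case of the $n$-$(n+1)$-$(n+2)$ theorem, conjectured by Kuckuck \cite{Ku14} and proved by T.~Cohen and Shusterman \cite{CS}. Part (ii) gains one more degree; see \cite{Ku26} for related results over virtually nilpotent quotients. We prove both parts directly.

\begin{prop}\label{fiber}
Let a group $R$ act on groups $M$ and $N$, and put
\[
G_1=M\rtimes R,\qquad G_2=N\rtimes R,\qquad G=(M\times N)\rtimes R .
\]
Suppose that $M$ is of type $FP_a$, where $a\ge1$, and that $R$, $G_1$ and $G_2$ are of type $FP_m$. Then $G$ is of type $FP_m$ in each of the following cases:
\begin{enumerate}
\item $m=a+1$;
\item $m=a+2$, $N$ is finitely generated, and $R$ is finitely presented.
\end{enumerate}
\end{prop}

\begin{proof}
The group $G$ is finitely generated. Let $I$ be the kernel of the augmentation $\Z[G/G_1]=\Z[G_2/R]\to\Z$. It is $\Z$-free, $M$ acts trivially on it, and as an $N$-module it is the augmentation ideal of $\Z N$. By Shapiro's lemma there are exact sequences
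\[
\textstyle H_j(G_1;\prod\Z G)\to H_j(G;\prod\Z G)\to H_{j-1}(G;I\otimes\prod\Z G).
\]
So it suffices to show that $H_i(G;I\otimes\prod\Z G)=0$ for $i\le m-2$. Put $J_q=H_q(M;\prod\Z G)$, and consider the spectral sequence
\[
\textstyle H_p(G_2;I\otimes J_q)\ \Longrightarrow\ H_{p+q}(G;I\otimes\prod\Z G).
\]
We have $J_0=\prod\Z G_2$ and $J_q=0$ for $0<q<a$. For $p\le m-2$, consider the exact sequence
\[
H_{p+1}(G_2;J_0)\to H_p(G_2;I\otimes J_0)\to H_p(R;J_0)\to H_p(G_2;J_0).
\]
The first term is zero. The last map has zero source if $p>0$, and is the identity of $\prod\Z$ if $p=0$. Thus $H_p(G_2;I\otimes J_0)=0$. This proves (i), and reduces (ii) to the assertion
\begin{equation}\label{goal}
H_0(G_2;I\otimes J_a)=0 .
\end{equation}

Assume the hypotheses of (ii). Choose a partial resolution $C_a\to\dots\to C_0\to\Z$ by finitely generated free $\Z M$-modules, and let $\Omega=\ker(C_a\to C_{a-1})$. We write $\otimes_M$ for the coinvariants of a tensor product under the diagonal action. For a $G_1$-module $F$ that is free over $M$,
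\begin{equation}\label{coker}
\textstyle H_a(M;\prod F)=\coker\big(\Omega\otimes_M\prod F\to\prod(\Omega\otimes_MF)\big).
\end{equation}
Choose a finite presentation of $R$ as a monoid, with generating set $S$ and relations of the form $w=1$. For $s\in S$, choose an augmentation-preserving chain map $\tau_s$ of $C$ with $\tau_s(xc)=(sxs^{-1})\tau_s(c)$ for $x\in M$. Then $s$ acts on \eqref{coker} by $\tau_s\otimes s$; see \cite[III.8]{Bro}. For a word $w=s_1\cdots s_l$ put $\tau_w=\tau_{s_1}\cdots\tau_{s_l}$.

\emph{Step 1. There is a finitely generated $\Z M$-submodule $\Omega_0\subseteq\Omega$ with $\Omega=\sum_w\tau_w(\Omega_0)$.}

Let $w$ be a defining relator. Then $\tau_w$ is $M$-linear, so there is an $M$-linear homotopy $\eta$ with $\tau_w-1=\partial\eta+\eta\partial$ in degrees less than $a$. The map $\tau_w-1-\eta\partial$ sends $C_a$ into $\Omega$ and agrees with $\tau_w-1$ on $\Omega$. So $(\tau_w-1)\Omega$ lies in a finitely generated submodule of $\Omega$. Let $\Omega'$ be the smallest submodule that contains these finitely many submodules and is stable under all $\tau_s$. Then $\overline\Omega=\Omega/\Omega'$ is a $G_1$-module, and it suffices to show that it is finitely generated over $G_1$.

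The spectral sequence of $G_1=M\rtimes R$ gives an exact sequence
\[
\textstyle H_{a+1}(R;\prod\Z R)\to H_0\big(R;H_a(M;\prod\Z G_1)\big)\to H_a(G_1;\prod\Z G_1).
\]
The outer terms vanish, and so does the middle one. The surjection
\[
\textstyle\prod(\Omega\otimes_M\Z G_1)\longrightarrow\prod(\overline\Omega\otimes_{G_1}\Z G_1)=\prod\overline\Omega
\]
is invariant under each $\tau_s\otimes s$. By \eqref{coker}, the cokernel of $\overline\Omega\otimes_{G_1}\prod\Z G_1\to\prod\overline\Omega$ is therefore a quotient of that middle term, and is zero. Take $\overline\Omega$ itself as index set. The tuple listing all elements of $\overline\Omega$ is the image of a finite sum of tensors, so $\overline\Omega$ is finitely generated.

\emph{Step 2. Proof of \eqref{goal}.}

Let $B=\Omega\otimes_M\Z G$, so that $J_a$ is a quotient of $\prod B$. Since $N$ centralizes $M$, it acts on $B$ and on $J_a$ through the factor $\Z G$. Put
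\[
B_l=\Big(\sum_{|w|\le l}\tau_w(\Omega_0)\Big)\otimes_M\Z G\subseteq B .
\]
The $B_l$ are $N$-invariant, and their union is $B$ by Step 1.

Let $y_1,\dots,y_d$ generate $I$ over $N$. The map
\[
\textstyle\theta\colon\prod B^d\to H_0(G_2;I\otimes J_a),\qquad (b_1,\dots,b_d)\mapsto\sum_iy_i\otimes[b_i],
\]
is onto. It kills $\prod B_0^d$, by \eqref{coker} and the finite generation of $\Omega_0$. For $s\in S$ write $s^{-1}y_i=\sum_j\nu^s_{ij}y_j$ with $\nu^s_{ij}\in\Z N$. Define additive endomorphisms of $B^d$ by
\[
\textstyle\alpha_s(b)_j=(\tau_s\otimes s)b_j,\qquad\beta_s(b)_j=\sum_i\bar\nu^s_{ij}b_i ,
\]
where the bar inverts group elements. Let them act coordinatewise on $\prod B^d$. In the coinvariants $y_i\otimes s[b_i]=s^{-1}y_i\otimes[b_i]$, and hence $\theta\alpha_s=\theta\beta_s$.

Now $B_{l+1}^d=B_l^d+\sum_s\alpha_s(B_l^d)$ and $\beta_s(B_l^d)\subseteq B_l^d$. By induction on $l$ it follows that
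\[
B^d=B_0^d+\sum_{s\in S}(\alpha_s-\beta_s)(B^d).
\]
Since $S$ is finite, the same decomposition holds for $\prod B^d$. The map $\theta$ kills each summand. So $\theta=0$, which proves \eqref{goal}.
\end{proof}

To apply this to $P_\g$, we need information on the kernels $P_{\g,W}$.

\begin{lemma}\label{low}
The group $P_{\g,W}$ is finitely generated for every $W$, and finitely presented if $W$ is a clique.
\end{lemma}

\begin{proof}
If $W$ is a clique, then $U_\g\to U_{\g_W}$ is a fiber bundle \cite{Par} with aspherical base. So $P_{\g,W}$ is the fundamental group of the fiber, which is the complement of an affine arrangement; compare \cite[Rem.~4.3]{CF}. For general $W$, the map $P_{K_n,W}\to P_{\g,W}$ is onto. Indeed, if $\tilde g\in P_n$ lifts $g\in P_{\g,W}$, then so does $\tilde g\,\phi_W(\tilde g)^{-1}$.
\end{proof}

\begin{lemma}\label{eliminate}
Suppose $h(\g)\ge5$. Let $v$ be a vertex, let $L$ be its set of neighbors, and put $A=V\setminus v$. Let $\g^*$ be obtained from $\g_A$ by making $L$ a clique. Then $h(\g^*)\ge h(\g)-1$ and $P_{\g_A,L}\cong P_{\g^*,L}$.
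\end{lemma}

\begin{proof}
A hole of $\g^*$ meets the clique $L$ in at most two vertices. If it uses no new edge, it is a hole of $\g$. If it uses a new edge $ab$, replacing that edge by the path $a,v,b$ gives a hole of $\g$. This proves the inequality.

The map $P_{\g^*,L}\to P_{\g_A,L}$ is onto, as in the proof of Lemma~\ref{low}. If $x\in A\setminus L$, then any two neighbors $a,b\in L$ of $x$ are adjacent in $\g$, since otherwise $v,a,x,b$ is a hole. So every clique of $\g^*$ either lies in $L$ or is a clique of $\g_A$. An element of the kernel is therefore trivial on every clique of $\g^*$, and is trivial by Theorem~\ref{limit}.
\end{proof}

\begin{prop}\label{relative}
Let $k$ be an integer with $4\le k\le h(\g)$, and let $X$ be a clique, possibly empty. Then $P_{\g,X}$ is of type $FP_{k-2}$.
\end{prop}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $|V|$. The case $k=4$ follows from Lemma~\ref{low}, so let $k\ge5$. If $\g$ is complete, then $P_{\g,X}$ is an iterated semidirect product of finitely generated free groups, and we are done.

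Otherwise choose a vertex $v$ that is not adjacent to all the others, taking $v\in X$ if possible. Let $L$ be its set of neighbors, and put $A=V\setminus v$ and $B=L\cup v$. These are proper subsets of $V$. Moreover $X\subseteq B$: either $v\in X$, or each vertex of $X$ is adjacent to all other vertices.

By Corollary~\ref{pullback}, $P_{\g,X}$ is the fiber product of
\[
G_1=P_{\g_A,X\setminus v}\quad\text{and}\quad G_2=P_{\g_B,X}\quad\text{over}\quad R=P_{\g_L,X\setminus v}.
\]
Since $X\cap L=X\setminus v$, the group $R$ lies in both $G_1$ and $G_2$, and $\phi_L$ retracts each of them onto it. All three groups are of type $FP_{k-2}$, by induction on $|V|$. The kernel of $G_1\to R$ is $M=P_{\g_A,L}$. By Lemma~\ref{eliminate} and induction on $k$, it is of type $FP_{k-3}$. Now apply Proposition~\ref{fiber}(i).
\end{proof}

\begin{thm}\label{lower}
If $k$ is an integer with $4\le k\le h(\g)$, then $P_\g$ is of type $F_{k-1}$. In particular, every graphic arrangement group is of type $F_3$.
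\end{thm}

\begin{proof}
We use induction on $|V|$, the case of a complete graph being clear. Choose a vertex $v$ that is not adjacent to all the others, and define $L$, $A$ and $B$ as in the preceding proof. By Corollary~\ref{pullback},
\[
P_\g\cong(M\times N)\rtimes P_{\g_L},\qquad M=P_{\g_A,L},\quad N=P_{\g_B,L}.
\]
The groups $P_{\g_L}$, $P_{\g_A}$ and $P_{\g_B}$ are of type $F_{k-1}$ by induction, and $N$ is finitely generated by Lemma~\ref{low}. The group $M$ is of type $FP_{k-3}$. For $k=4$ this is Lemma~\ref{low}, and for $k\ge5$ it follows from Lemma~\ref{eliminate} and Proposition~\ref{relative}. By Proposition~\ref{fiber}(ii), $P_\g$ is of type $FP_{k-1}$. Being finitely presented, it is of type $F_{k-1}$.
\end{proof}

Apply Theorem~\ref{lower} to $\hg$. Together with Corollary~\ref{split} and Theorem~\ref{upper}, this proves the inequalities \eqref{bounds}.

\begin{thm}\label{dichotomy}
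For any finite simple graph $\g$, the following are equivalent:
\begin{enumerate}
\item $\hg$ is chordal;
\item $P_\g$ has a finite classifying space;
\item $P_\g$ is of type $FP_\infty$;
\item $H_i(P_\g;\Q)$ is finite-dimensional for every $i$;
\item $\gamma(\g)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\hg$ is chordal, its arrangement is fiber-type, and $U_{\hg}$ is aspherical; see \cite[Section~1]{CP}. An arrangement complement has the homotopy type of a finite complex. So (i) implies (ii), by Corollary~\ref{split}. Clearly (ii) implies (iii), and (iii) implies (iv). Theorem~\ref{upper} shows that (iv) implies (v), and Proposition~\ref{exists} that (v) implies (i).
\end{proof}

We turn to cases in which the finiteness length can be computed.

\begin{cor}\label{cone}
Suppose some shortest hole of $\g$ is the rim of an induced wheel, as happens for every non-chordal cone. Then
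\[
\fl(P_\g)=h(\g)-1=\gamma(\g)-1 .
\]
\end{cor}

\begin{proof}
The wheel gives $\gamma(\g)\le h(\g)$. Apply Theorems~\ref{upper} and~\ref{lower}.
\end{proof}

For the second case we use the invariants $\Sigma^m(G)=\Sigma^m(G;\Z)$ of a group $G$ of type $FP_\infty$. We regard them as a decreasing sequence of sets of nonzero characters $G\to\R$, with $\Sigma^0(G)$ containing all of these. We need four known facts.
\begin{itemize}
\item[(a)] A subgroup $H\supseteq[G,G]$ is of type $FP_m$ if and only if every nonzero character vanishing on $H$ lies in $\Sigma^m(G)$ \cite{BR}.
\item[(b)] A character that is nonzero on the center of $G$ lies in every $\Sigma^m(G)$ \cite{MMV}.
\item[(c)] Let $\chi_1\in\Sigma^p(G_1)$. Then $(\chi_1,0)\in\Sigma^p(G_1\times G_2)$, and $(\chi_1,\chi_2)\in\Sigma^{p+q+1}(G_1\times G_2)$ for $\chi_2\in\Sigma^q(G_2)$. This is Meinert's inequality; see \cite{BG}.
\item[(d)] Suppose a nonzero character $\sum c_e\ell_e$ of $P_n$ is not in $\Sigma^1(P_n)$. Then either it is supported on the edges of a three-element set, or it is supported on the edges of a four-element set and has equal coefficients on disjoint edges of that set \cite{KMM}.
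\end{itemize}
By (d), a character whose coefficients on two disjoint edges have opposite signs lies in $\Sigma^1(P_n)$.

\begin{thm}\label{exact}
Suppose that distinct maximal cliques of $\g$ have at most two vertices in common. Then $\fl(P_\g)=\gamma(\g)-1$.
\end{thm}

\begin{proof}
By Theorem~\ref{upper}, it suffices to show that $P_\g$ is of type $FP_m$ for $m<\gamma(\g)$. Discard isolated vertices, and let $\Pi=\prod_{X\in\X(\g)}P_X$. By Theorem~\ref{limit}, $P_\g$ is the subgroup of $\Pi$ defined by the equations $\ell_e(h_X)=\ell_e(h_Y)$ for edges $e=X\cap Y$. It therefore contains $[\Pi,\Pi]$.

Let $\chi=(\chi_X)$ be a nonzero character of $\Pi$ vanishing on $P_\g$, and write $\chi_X=\sum_{e\subseteq X}c(X,e)\ell_e$. By (a), we must show $\chi\in\Sigma^m(\Pi)$. Evaluating on $a_e\in P_\g$ gives $\sum_{X\supseteq e}c(X,e)=0$ for each $e$. By (b) we may assume $\chi_X(z_X)=0$, that is, $\sum_{e\subseteq X}c(X,e)=0$ for each $X$.

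Let $\Lambda$ be the bipartite incidence graph of $E_\g$ and $\X(\g)$. Orient an incidence from $e$ to $X$ if $c(X,e)>0$, and from $X$ to $e$ if $c(X,e)<0$. By the two sets of equations, each vertex with an incoming arrow has an outgoing one. So $\Lambda$ contains a simple cycle $f_0,X_1,f_1,\dots,X_r,f_r=f_0$ with
\[
c(X_s,f_{s-1})>0>c(X_s,f_s).
\]
Put $d_s=|f_{s-1}\cup f_s|-2\in\{1,2\}$. Then $\chi_{X_s}\in\Sigma^{d_s-1}(P_{X_s})$, using (d) when $d_s=2$. By (c), $\chi\in\Sigma^{d-1}(\Pi)$ with $d=\sum_sd_s$.

Join $f_{s-1}$ to $f_s$ inside $X_s$ by a gallery of length $d_s$. This gives a closed gallery of length $d$. The maximal simplices of $\E_\g$ pairwise share at most one vertex. Replacing each by the cone on its vertices gives a homotopy equivalence $\E_\g\simeq\Lambda$, which takes the gallery to the simple cycle above. So the gallery is essential, and $d-1\ge\gamma(\g)-1\ge m$.
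\end{proof}

\begin{ex}\label{octa}
Let $\g$ be $K_4$-free. Then $\gamma(\g)$ is the least number of triangles on a cycle in the incidence graph of edges and triangles. By Theorem~\ref{exact}, it is this number that determines the finiteness length, and not the total number of triangles as stated in \cite[Cor.~6.5]{CF}. For instance, the octahedral graph satisfies the hypotheses of that corollary and has eight triangles, so the corollary would give type $FP_7$. But its group retracts onto the group of a wheel with four spokes, and is of type $F_3$ and not $FP_4$.
\end{ex}

\begin{ex}
Let $\g$ be the join of $K_r$, $r\ge1$, with a cycle of length $k\ge4$. By Corollary~\ref{cone}, $\fl(P_\g)=k-1$. The case $r=2$, $k=4$ is the graph of \cite[Ex.~5.11]{CF}.

Next let $\g$ be the graph on $\Z/n$, $n\ge7$, in which $i$ is adjacent to $i\pm1$ and $i\pm2$. It is $K_4$-free, and its $n$ triangles form a single ring. So $\fl(P_\g)=n-1$ by Theorem~\ref{exact}. Here $\hg=\g$ and $h(\g)=\lceil n/2\rceil$, so the lower bound in \eqref{bounds} need not be attained.
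\end{ex}

We know of no graph for which the upper bound is strict.

\begin{problem}
Is $\fl(P_\g)=\gamma(\g)-1$ for every graph $\g$?
\end{problem}

\section{Graphic braid groups}\label{full}

Cohen and Falk \cite[Section~7]{CF} define the graphic braid group $B_\g$ as a subquotient of the full braid group, and show that it fits into an exact sequence
\[
1\longrightarrow P_\g\longrightarrow B_\g\longrightarrow\Aut(\g)\longrightarrow1 .
\]
It may have torsion, but the remaining conclusions largely carry over.

\begin{thm}
For every graph $\g$, the group $B_\g$ is linear, residually finite, of finite virtual cohomological dimension, and of type $F_3$. It is of type $FP_\infty$ if and only if $\hg$ is chordal. The bounds \eqref{bounds}, Corollary~\ref{cone} and Theorem~\ref{exact} hold with $B_\g$ in place of $P_\g$.
\end{thm}

\begin{proof}
The subgroup $P_\g$ has finite index. The first three properties therefore follow from Corollary~\ref{props}. The rest follow from the corresponding results for $P_\g$, because finite presentability and type $FP_m$ are unchanged on passing between a group and a subgroup of finite index \cite[VIII.5]{Bro}.
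\end{proof}

\end{document}
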